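# A short proof of the Runge–Mergelyan theorem for non-orientable minimal surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the approximation theorem of Alarcón and López for non-orientable minimal surfaces in $\mathbb R^3$. It includes the prescribed flux, the control of the zeros of the height differential, and the version with a fixed coordinate. The Weierstrass data are approximated once, globally. All periods are then fixed by a single scalar function, by prescribing integrals over the edges of a triangulation. Only classical tools are used.

## 1. The theorem

Let $N$ be a connected open Riemann surface with a fixed-point-free antiholomorphic involution $I$. For a function or 1-form $f$, put $f^\sharp=\overline{I^*f}$. This operation preserves holomorphy. We call $f$ *symmetric* if $f^\sharp=f$. To *average* $f$ is to replace it by $(f+f^\sharp)/2$.

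A *null form* is a continuous, nowhere zero, $\mathbb C^3$-valued $(1,0)$-form $\Phi=(\phi_1,\phi_2,\phi_3)$ with $\sum\phi_j^2=0$. A map $Y:N\to\mathbb R^3$ is a conformal minimal immersion exactly when $2\partial Y$ is a holomorphic null form. The *flux* of a harmonic map $Y$ is $\gamma\mapsto\operatorname{Im}\int_\gamma 2\partial Y$.

A *hole* of a compact set is a relatively compact component of its complement. An *admissible set* is an $I$-invariant compact set $S=R\cup C$ without holes, where:

- $R$ is a nonempty finite union of disjoint compact regions, whose boundaries need only be continuous curves;
- $C$ is a finite union of disjoint analytic arcs, meeting $R$ at most at their endpoints.

The components of $R$ and of $C$ are the *pieces* of $S$. Since $I$ has no fixed point, the arcs come in disjoint pairs $\alpha,I\alpha$.

A *marked immersion* on $S$ consists of a continuous $I$-invariant map $X:S\to\mathbb R^3$ and a symmetric null form $\Phi$ on $S$. We require that $X|_R$ extend to a conformal minimal immersion near $R$, that $2\partial X=\Phi$ on $R$, and that $dX=\operatorname{Re}\Phi$ along $C$. The marked immersions $X_\varpi$ of [1] are such pairs, with $\Phi$ the form denoted there by $\partial X_\varpi$. Forms are measured in a fixed metric on $N$.

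**Theorem** (Alarcón–López [1, Theorem 5.6]). *Let $(X,\Phi)$ be a marked immersion on an admissible set $S=R\cup C$. Let $\mathfrak p:H_1(N,\mathbb Z)\to\mathbb R^3$ be a homomorphism with $\mathfrak p(I\gamma)=-\mathfrak p(\gamma)$ for all $\gamma$, and with $\mathfrak p(\gamma)=\operatorname{Im}\int_\gamma\Phi$ for loops in $S$. For every $\varepsilon>0$ there is a conformal minimal immersion $Y:N\to\mathbb R^3$ with $Y\circ I=Y$, with flux $\mathfrak p$, and with*
$$|Y-X|+|2\partial Y-\Phi|<\varepsilon\quad\text{on }S.$$
*In addition, one can require either of the following.*

**(I)** *The form $\partial Y_3$ has no zeros in $N\setminus R$, and it has the same divisor as $\phi_3$ on each component of $R$ where $\phi_3\not\equiv0$.*

**(II)** *$Y_3=H$. Here we assume that $H$ is a nonconstant harmonic function on $N$ with flux $\mathfrak p_3$, that $H=X_3$ and $2\partial H=\phi_3$ on $S$, and that $\phi_3$ has no zeros on $C$.*

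In [1], the hypothesis of (II) is phrased as an extension of $\phi_3$ without real periods. For connected $S$ this is equivalent to ours. For disconnected $S$, the conclusion $Y_3=X_3$ presupposes that $X_3$ itself extends.

The theorem contains the unmarked version [1, Theorem 1.1], in which only an invariant $\mathcal C^1$ map $X$ is given, conformal minimal on $R$ and regular on $C$. Indeed, on one arc $\alpha$ of each pair put $\Phi(\alpha')=(X\circ\alpha)'+i\nu$. Here $\nu$ is a continuous field orthogonal to $(X\circ\alpha)'$ and of the same length, chosen so that $\Phi=2\partial X$ at endpoints in $R$. Extend $\Phi$ by symmetry. As $S$ has no holes, $H_1(S)\to H_1(N)$ is injective. So the flux extends to $H_1(N)$, and we take for $\mathfrak p$ the anti-invariant part of an extension.

### Previous proofs

The orientable theorem is due to Alarcón and López [2]. I know of two proofs of the non-orientable one.

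The original proof [1] uses homology bases adapted to $I$ and an equivariant de Rham isomorphism. It shows by a Riemann–Roch argument that a period map in two unknown functions is a submersion. It then approximates the Weierstrass data anew at each stage of an exhaustion with four types of topological step, extending the data along arcs with prescribed integrals. Part (II) needs a second version of the main lemma.

Alarcón, Forstnerič and López [3] proved a more general theorem, valid in $\mathbb R^n$. They use the Oka property of the null quadric, invariant sprays, gluing on invariant Cartan pairs, and a Morse-theoretic induction. Fixed components are again treated separately. The recent finite total curvature theorem [5] adapts the argument of [3] for its initial reduction.

### What is new

The contribution of this paper is the proof, for $\mathbb R^3$. It rests on three simplifications.

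1. **Edges replace homology bases.** The involution acts freely on the edges of a lifted triangulation. Integrals can therefore be prescribed freely on one edge of each pair. One collapsing lemma replaces the adapted bases, the classification of handles, and the distinction between critical and noncritical steps. Disconnected sets $S$ need no separate treatment.
2. **The Weierstrass data are made global only once.** After that, the only unknown is a scalar function $h$, acting by $\Psi\mapsto e^{hA}\Psi$. Its symmetry comes from averaging. Nullity, absence of branch points and the divisor condition are automatic, also in the limit.
3. **Parts (I) and (II) share one argument**, with two choices of the matrix $A$. Prescribing the integral over a new edge comes down to a linear system in (I) and a quadratic equation in (II).

Several ingredients are borrowed. The scheme of exponential multipliers, period correction and exhaustion goes back to Gunning and Narasimhan [8]. Lemma 3 is a form of the usual period domination argument. Scalar multipliers, including step functions, are used for orientable surfaces in [4], and the multiplier for (II) is the López–Ros deformation [9]. Lemma 2 is Oka's argument for the second Cousin problem [10], followed by averaging. A dimension count like that of Step 1 below appears in [1, Claim 5.2].

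### Tools

We use three classical theorems on open Riemann surfaces.

- **Mergelyan–Bishop** [6]. If a compact set $K\subset N$ has no holes, every continuous function on $K$ that is holomorphic in its interior is a uniform limit of holomorphic functions on $N$.
- **Weierstrass** [7, §26]. Every locally finite effective divisor on $N$ is the divisor of a holomorphic function.
- **Cousin** [7, §26]. $H^1(N,\mathcal O)=0$.

We also use elementary surface topology, Brouwer's fixed point theorem, and the fact that $k$ holomorphic functions on $\mathbb C^{k+1}$ have no isolated common zero.

## 2. Three lemmas

Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the standard basis, and put $J_kz=\mathbf e_k\times z$. The complex rotations $e^{tJ_k}$ preserve $\sum z_j^2$ and $z_k$. The rotation $e^{tJ_3}$ multiplies $z_1\pm iz_2$ by $e^{\pm it}$. Set
$$A=\mathrm{Id}\ \text{ in case (I)},\qquad A=J_3\ \text{ in case (II)},\qquad W=A\,\mathbb C^3 .$$
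Thus $W=\mathbb C^3$ or $W=\mathbb C^2\times\{0\}$, and $e^{tA}-\mathrm{Id}$ has image in $W$. Multiplication by $e^{hA}$ preserves null forms. Since $A$ is real, it also preserves symmetry when $h$ is symmetric.

A $\mathbb C^3$-valued form is *full* on a set if its components are linearly independent over $\mathbb C$ there. For piecewise continuous forms we ignore the jump points. Fullness is witnessed by the values at three points, so it survives small uniform perturbations. A full holomorphic form on a connected open set is full on every arc in that set, by the identity theorem.

In Sections 2 and 3, fix a triangulation of $N/I$ with piecewise smooth edges, and lift it to $N$. Every simplex is then disjoint from its image under $I$. A **complex** will mean a finite invariant subcomplex without holes. Filling the holes of finite invariant subcomplexes shows that complexes exhaust $N$.

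Suppose an edge $\sigma$ lies in exactly one triangle $T$ of a complex. A *collapse* removes the open simplices $\sigma,T,I\sigma,IT$.

**Lemma 1.** *Let $K\subset L$ be complexes, with $K$ possibly empty. Then $L$ collapses to a complex $L'\supset K$ all of whose triangles lie in $K$. In turn, $L'$ collapses to a graph $\Gamma$ without holes, and $L'=K\cup\Gamma$. A simplicial 1-cocycle on $L$ that vanishes on $\Gamma$ is zero.*

*Proof.* Suppose $L$ has a triangle not in $K$. Since $K$ has no holes, a path in $N\setminus K$ leads from that triangle out of $L$. Take the path in general position. When it first enters a triangle not in $L$, it crosses an edge $\sigma\not\subset K$ of a triangle $T\subset L$. Collapse this pair. No hole is created, because the removed points are joined to $N\setminus L$. Repeating this gives $L'$.

The same argument for $\varnothing\subset L'$ gives $\Gamma$, and it removes only simplices of $K$. Finally, a cocycle that vanishes on two sides of a triangle vanishes on the third. ∎

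**Lemma 2.** *Let $f$ be continuous and zero-free on a complex $K$, and holomorphic in its interior. Suppose $f$ is either a $(1,0)$-form with $f^\sharp=f$ or a function with $f^\sharp=-1/f$. Then $f$ is a uniform limit on $K$ of zero-free holomorphic forms, respectively functions, on $N$ satisfying the same identity.*

*Proof.* First extend $f$ continuously. Apply Lemma 1 to an exhaustion by complexes. It shows that $N$ is built from $K$ by adding pairs of vertices, pairs of edges, and pairs of triangles attached along two sides. On one member of each pair, $f$ extends without zeros, because $\mathbb C\setminus\{0\}$ is connected and a triangle retracts onto two of its sides. On the other member, define $f$ by the identity.

Cover $N$ by coordinate discs $(U_j,z_j)$. Write $f=e^{w_j}dz_j$, respectively $f=e^{w_j}$, with $w_j$ continuous. The differences $w_j-w_k$ are holomorphic. By Cousin's theorem they equal $a_j-a_k$, with $a_j$ holomorphic on $U_j$. So $w=w_j-a_j$ is a continuous function on $N$, and $e^{-w}f$ is holomorphic.

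Put $\kappa=1$ for forms and $\kappa=-1$ for functions. Applying $\sharp$ shows that $e^{-\kappa w^\sharp}f$ is holomorphic too. Hence $w-\kappa w^\sharp$ is holomorphic, and we may replace $w$ by $(w+\kappa w^\sharp)/2$. Now $w^\sharp=\kappa w$.

The function $w$ is holomorphic in the interior of $K$. Mergelyan–Bishop gives holomorphic functions $b_n$ on $N$ tending to $w$ on $K$. Replace $b_n$ by $(b_n+\kappa b_n^\sharp)/2$. Then $e^{b_n-w}f$ is the required sequence. ∎

**Lemma 3.** *Let $\Gamma\subset N$ be a finite invariant graph whose edges are distinct piecewise smooth arcs $\sigma_1,I\sigma_1,\dots,\sigma_m,I\sigma_m$. Let $\mathcal H$ be one of these real vector spaces:*

*(a) the symmetric continuous functions on $\Gamma$ that vanish near the vertices;*

*(b) the symmetric holomorphic functions on $N$, provided $\Gamma$ has no holes.*

*Let $\Phi,\Phi_n$ be symmetric piecewise continuous $\mathbb C^3$-valued forms on $\Gamma$. Suppose that $\Phi$ is full on each edge, that $\Phi_n-\Phi$ is $W$-valued, and that $\Phi_n\to\Phi$ in $L^1(\Gamma)$. Then for large $n$ there are $h_n\in\mathcal H$, tending to $0$ in a fixed finite-dimensional subspace, with*
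$$\int_\sigma e^{h_nA}\Phi_n=\int_\sigma\Phi\quad\text{for every edge }\sigma .$$

*Proof.* Let $f$ range over the continuous complex functions supported in the interior of $\sigma_j$. The integrals $\int_{\sigma_j}f\Phi$ form a complex subspace of $\mathbb C^3$. By fullness no nonzero functional annihilates it, so it is $\mathbb C^3$. Using the functions $f+f^\sharp$, we see that the real-linear map
$$\mathcal H\to(\mathbb C^3)^m,\qquad h\mapsto\Big(\int_{\sigma_j}h\Phi\Big)_j$$
is onto in case (a). In case (b), Mergelyan–Bishop and averaging show that its image is dense, so again it is onto.

Choose a subspace $\mathcal H_0\subset\mathcal H$ on which $\Lambda h=(\int_{\sigma_j}hA\Phi)_j$ is an isomorphism onto $W^m$. The maps
$$P_n:\mathcal H_0\to W^m,\qquad P_n(h)=\Big(\int_{\sigma_j}(e^{hA}\Phi_n-\Phi)\Big)_j$$
converge locally uniformly to a map of the form $\Lambda h+O(|h|^2)$. So for each small closed ball about $0$, and all large $n$, the map $h\mapsto h-\Lambda^{-1}P_n(h)$ sends the ball into itself. Brouwer's theorem gives a zero of $P_n$ in the ball. The equations on the edges $I\sigma_j$ follow by conjugation. ∎

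## 3. Prescribing the integrals over all edges

**Proposition 4.** *Let $\Psi$ be a full symmetric holomorphic $\mathbb C^3$-valued form on $N$, and let $K$ be a complex containing a triangle. Let $c$ be a $\mathbb C^3$-valued simplicial 1-cocycle on $N$ with $c(I\sigma)=\overline{c(\sigma)}$. Suppose that $c(\sigma)-\int_\sigma\Psi$ lies in $W$ for all edges and vanishes for the edges of $K$. Then there is a symmetric holomorphic function $h$ on $N$, arbitrarily small on $K$, such that*
$$\int_\sigma e^{hA}\Psi=c(\sigma)\tag{1}$$
*for every edge $\sigma$ of $N$.*

*Proof.* **One edge.** We first solve (1) on a single edge $\sigma$, with a complex step function $s$ in place of $h$.

For a linear functional $\ell\ne0$, a local primitive of $\ell(\Psi)$ is holomorphic and nonconstant. Hence $\ell(\int_\tau\Psi)\ne0$ for all sufficiently short subarcs $\tau$ starting at a given point. We can therefore choose disjoint subarcs $\tau_1,\tau_2,\dots$ of $\sigma$ in succession, so that each $v_k=\int_{\tau_k}\Psi$ avoids any given finite family of proper subspaces.

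Let $s=s_k$ on $\tau_k$, and $s=0$ elsewhere. The equation becomes
$$\sum_k e^{s_kA}v_k=v,\qquad\text{where } v=c(\sigma)-\int_\sigma\Psi+\sum_k v_k .$$

In case (I), take four subarcs, such that $v_1,v_2,v_3$ is a basis in which $v_4$ has no zero coordinate. For generic $\lambda_4\neq0$, the coordinates $\lambda_1,\lambda_2,\lambda_3$ of $v-\lambda_4v_4$ are nonzero. Choose $s_k$ with $e^{s_k}=\lambda_k$.

In case (II), the third component of the equation holds automatically. In the coordinates $z_1\pm iz_2$, write $(a_k,b_k)$ for $v_k$ and $(a,b)$ for $v$. Take three subarcs with $a_kb_k\ne0$. With $\lambda_k=e^{is_k}$, we need
$$\sum\lambda_ka_k=a,\qquad \sum b_k/\lambda_k=b .$$
Choose $\lambda_3\ne0$ so that $a'=a-\lambda_3a_3$ and $b'=b-b_3/\lambda_3$ are nonzero. After multiplication by $\lambda_1$, the equation
$$(a'-\lambda_1a_1)(b'-b_1/\lambda_1)=a_2b_2$$
is a quadratic with nonzero leading and constant coefficients. Take a root $\lambda_1$, necessarily nonzero, and put $\lambda_2=(a'-\lambda_1a_1)/a_2$. Then $\lambda_2\ne0$ and both equations hold.

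**One complex.** Next let $L\supset K$ be a complex. We solve (1) on the edges of $L$. Take $\Gamma$ from Lemma 1. Choose a step function as above on one edge of each pair in $\Gamma$ not contained in $K$. Extend it by symmetry, and by zero on $K$, to a function $s$. Then $e^{sA}\Psi$ has integral $c(\sigma)$ over each edge $\sigma$ of $\Gamma$. It is also full on each edge, since on some subarc it is $\Psi$ times a constant invertible matrix.

On $\Gamma$, the function $s$ is a bounded almost everywhere limit of continuous functions on $K\cup\Gamma$ that vanish on $K$. The set $K\cup\Gamma$ has no holes. So Mergelyan–Bishop and averaging give symmetric holomorphic functions $k_n$ on $N$ that tend to $0$ uniformly on $K$, and to $s$ boundedly almost everywhere on $\Gamma$. Thus
$$e^{k_nA}\Psi\to e^{sA}\Psi\quad\text{in }L^1(\Gamma).$$
Lemma 3(b) gives $h_n\to0$ such that $h=k_n+h_n$ satisfies (1) on $\Gamma$. The left side of (1) is a cocycle by Cauchy's theorem. By Lemma 1, (1) holds on all of $L$. For large $n$, the function $h$ is as small as we like on $K$, and in particular $e^{hA}\Psi$ is still full.

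**The whole surface.** The form $e^{hA}\Psi$ and the complex $L$ again satisfy the hypotheses. Repeat the construction along an exhaustion $K=K_0\subset K_1\subset\cdots$ by complexes. Given $\epsilon>0$, choose the $j$-th function smaller than $2^{-j}\epsilon$ on $K_{j-1}$. The sum of these functions converges locally uniformly. It is symmetric, is smaller than $\epsilon$ on $K$, and satisfies (1) on every edge. ∎

## 4. Proof of the theorem

Each of Steps 1–3 replaces $\Phi$ by a symmetric null form $\Phi'$ with $\Phi'-\Phi=dF$ on $S$, where $\Phi'-\Phi$ and $F$ are arbitrarily small. We then average $F$ and replace $X$ by $X+\operatorname{Re}F$. The new marked immersion satisfies the hypotheses with the same $\mathfrak p$.

In case (II), the third component never changes, and we take $F_3=0$. In that case we also write $\phi_3$ for the global form $2\partial H$, which is symmetric by the identity theorem.

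### Step 1. Make $\Phi$ full on every piece

Suppose $\Phi$ is not full on a piece $E$. A projective line meets the conic $\sum z_j^2=0$ in at most two points, and $E$ is connected. So $\Phi$ has a constant direction $[v]$ on $E$. Its direction on $IE$ is $[\bar v]$, which is different because $v\cdot\bar v\neq0=v\cdot v$. Hence $E$ and $IE$ are disjoint.

Choose $k$ with $v_k\ne0$, taking $k=3$ if possible. The vector $J_kv$ is nonzero and its $k$-th coordinate vanishes, so it is not a multiple of $v$. Therefore $t\mapsto[e^{tJ_k}v]$ is injective near $0$.

Let $V\subset E$ be a nonempty finite set containing the points where $E$ meets other pieces. Let the paths $\gamma_1,\dots,\gamma_m$ generate $H_1(E,V;\mathbb Z)$. Take a complex vector space of dimension $3m+1$ of holomorphic functions on $N$ that vanish on $V$. On this space,
$$\int_{\gamma_j}(e^{hJ_k}\Phi-\Phi)=0,\qquad j=1,\dots,m,$$
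is a system of $3m$ holomorphic equations. Its solution $h=0$ is not isolated, so there are arbitrarily small solutions $h\ne0$. Such an $h$ is nonconstant on $E$. Hence $e^{hJ_k}\Phi$ has nonconstant direction on $E$, and so is full there.

Replace $\Phi$ by $e^{hJ_k}\Phi$ on $E$, and by $e^{h^\sharp J_k}\Phi$ on $IE$. The new form is continuous on $S$. The change has a small primitive that vanishes on $V\cup IV$ and on all other pieces. If $\phi_3\not\equiv0$ on $E$, as always holds in case (II), then $k=3$ and $\phi_3$ is unchanged.

After finitely many such changes, $\Phi$ is full on every piece. To prove (I), it now suffices to make the divisor of $\partial Y_3$ on $N$ equal to that of $\phi_3|_R$.

### Step 2. Adjust the arcs and thicken $R$

Let $\tilde\Phi$ be the holomorphic extension of $\Phi|_R$ to a neighbourhood of $R$. We approximate $\Phi$ uniformly on $C$ by symmetric null forms $\Phi_n$ that equal $\tilde\Phi$ near $C\cap R$ and whose third components have no zeros on $C\setminus R$. It suffices to work on one arc of each pair.

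- In case (I), view $\Phi$ as a path in the manifold $\{z\ne0:\sum z_j^2=0\}$. Make it agree with $\tilde\Phi$ on short segments at the endpoints in $R$. The zeros of $\tilde\phi_3$ are isolated, so these segments contain none outside $R$. Then move the rest of the path slightly off the submanifold $\{z_3=0\}$, which has real codimension two.
- In case (II), near an endpoint in $R$ we have $\tilde\Phi=e^{kA}\Phi$, where $e^{ik}=(\tilde\phi_1+i\tilde\phi_2)/(\phi_1+i\phi_2)$. Here $k$ is continuous and vanishes at that endpoint. Put $\Phi_n=e^{\chi_nkA}\Phi$, where the cutoff functions $\chi_n$ equal $1$ near the endpoint and have shrinking supports.

Lemma 3(a), with $\Gamma=C$, restores the integrals over the arcs. It changes nothing near their endpoints and creates no zeros of the third component. Replace $\Phi|_C$ by the corrected form, for a large $n$.

Now add a thin invariant collar to $R$. This gives a smoothly bounded neighbourhood $R'$ whose boundary is transverse to $C$ and which meets $C$ only in short end segments. The set $R'\cup C$ has no holes and deformation retracts onto $S$. Take the collar so thin that $\Phi=\tilde\Phi$ on $R'\cap C$, that $\tilde\phi_3$ has no zeros in $R'\setminus R$, and that $\Phi$ is full on each shortened arc.

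The marked immersion extends to $R'\cup C$, which we now call $S$. The zeros of $\phi_3$ in $S$ lie in $R$, hence in the interior of $S$. Fix a triangulation as in Section 2 in which $S$ is a complex.

### Step 3. Make $\Phi$ holomorphic on all of $N$

Put $\eta=\phi_1+i\phi_2$. Then $\eta^\sharp=\phi_1-i\phi_2$ and $\eta\eta^\sharp=-\phi_3^2$. The forms $\eta$ and $\eta^\sharp$ have no common zero. So if $p,Ip\in S$ are zeros of $\phi_3$ of order $r$, then $\eta$ vanishes at exactly one of them, to order $2r$.

Let $D$ be the divisor consisting of these zeros of $\eta$, each with its multiplicity $r$. In case (II), add to $D$ one point from each pair of zeros of $\phi_3$ outside $S$, with its multiplicity. By Weierstrass's theorem, $D$ is the divisor of a holomorphic function $u$ on $N$. The functions $u$ and $u^\sharp$ have no common zero. On $S$, define
$$\theta=\frac{\phi_3}{uu^\sharp},\qquad g=\frac{\eta}{u^2\theta}.$$
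Both are continuous, zero-free, and holomorphic in the interior. They satisfy $\theta^\sharp=\theta$ and $gg^\sharp=-1$, and
$$(\phi_1+i\phi_2,\ \phi_1-i\phi_2,\ \phi_3)=\big(u^2g,\ (u^\sharp)^2g^\sharp,\ uu^\sharp\big)\,\theta.\tag{2}$$

Lemma 2 gives global approximations $g_n\to g$ and $\theta_n\to\theta$. In case (II), $\theta$ is already holomorphic and zero-free on $N$, and we take $\theta_n=\theta$. Substituting $g_n,\theta_n$ in (2) defines symmetric holomorphic null forms $\Psi_n$ on $N$ that tend to $\Phi$ uniformly on $S$.

By Lemma 1, $S$ collapses to a graph $\Gamma$ without holes. This graph contains the arcs of $S$, and we regard each of them as a single edge. Its other edges lie in $R'$. So $\Phi$ is full on every edge, and Lemma 3(b) applies. It gives forms $\Psi=e^{h_nA}\Psi_n$, arbitrarily close to $\Phi$ on $S$, with the same periods as $\Phi$ on $\Gamma$ and hence on $S$. Replace $\Phi$ by such a form.

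Thus $\Phi=\Psi|_S$, where $\Psi$ is a full symmetric holomorphic null form on $N$. In case (I), its third component $\psi_3$ has the required divisor $D+ID$. In case (II), $\psi_3=2\partial H$.

### Step 4. Fix all the periods

Choose an $\mathbb R^3$-valued simplicial cocycle $q$ on $N$ with periods $\mathfrak p$. On $S$, the cochain $\sigma\mapsto\int_\sigma\Psi-iq(\sigma)$ has zero periods, and its real part is the coboundary $\delta X$. It therefore equals $\delta G$ for a function $G$ on the vertices of $S$ with $\operatorname{Re}G=X$. Extend $G$ by zero to the other vertices, and put
$$c_0=\delta G+iq,\qquad c(\sigma)=\tfrac12\big(c_0(\sigma)+\overline{c_0(I\sigma)}\big).$$
The symmetries of $\Psi$, $\mathfrak p$ and $X$ give the following properties of the cocycle $c$:

1. $c(I\sigma)=\overline{c(\sigma)}$ for all edges, and $c(\sigma)=\int_\sigma\Psi$ for the edges of $S$.
2. $c(\gamma)=i\mathfrak p(\gamma)$ for every cycle $\gamma$ in $N$.
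3. $\operatorname{Re}c(\gamma)=X(b)-X(a)$ for every edge path $\gamma$ in $N$ from a vertex $a\in S$ to a vertex $b\in S$.

In case (II), replace the third component of $c$ by $\sigma\mapsto\int_\sigma2\partial H$. The hypotheses on $H$ show that properties 1–3 persist. In both cases, $c(\sigma)-\int_\sigma\Psi$ now lies in $W$ for every edge.

Apply Proposition 4 with $K=S$. It gives a symmetric holomorphic null form $e^{hA}\Psi$ with edge integrals $c$. Fix a vertex $a\in S$ and set
$$Y(p)=X(a)+\operatorname{Re}\int_a^p e^{hA}\Psi .$$
By property 2, $Y$ is a well-defined conformal minimal immersion with flux $\mathfrak p$. By property 3, $Y=X$ at every vertex of $S$. In particular $Y(Ia)=Y(a)$. Symmetry gives $d(Y\circ I)=dY$, so $Y\circ I=Y$.

Since $h$ is arbitrarily small on $S$, the form $2\partial Y=e^{hA}\Psi$ is arbitrarily close to $\Phi$ there. Since $Y=X$ at the vertices, $Y$ is also arbitrarily close to $X$ on every component of $S$.

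In case (I), $2\partial Y_3=e^h\psi_3$ has the required divisor. In case (II), $2\partial Y_3=2\partial H$ and $Y_3(a)=H(a)$, so $Y_3=H$. ∎
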